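\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{noitemsep,label=(\arabic*)}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\MPC}{MPC}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cav}{cav}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Delegated Information Provision\\ Without $S$-Shaped Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
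\maketitle

\begin{abstract}
\noindent A designer caps the information of an experimenter, who may garble it further in order to persuade a decision maker. For $S$-shaped experimenter payoffs, Bilotta, Carnehl, and Preusser characterize the most informative experiments that survive garbling and show that some cap is always profitable. We remove the shape restriction. For any prior and any smooth payoff with finitely many inflection points, an incentive-compatible experiment is maximal if and only if it admits none of three explicit local moves, each involving at most two adjacent pools. With infinitely many inflection points, no test of this kind exists. Given a smooth prior and piecewise strict curvature, full delegation is optimal for every designer exactly when the experimenter's payoff is convex or she attains its concave envelope. In a generic instance where neither holds, a generic designer gains from a cap, and every designer gains if and only if full delegation reveals an interval of states.
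\end{abstract}

\section{Introduction}

A regulator can limit the data that a recommendation algorithm uses, and a legislature can limit the tests that a prosecutor runs. Neither can make the informed party pass on everything it is allowed to learn. Such limits can nevertheless help, because they change what the informed party wants to conceal. Which outcomes are worth inducing in this way, and when does a limit do better than none?

\citet{BCP}, henceforth BCP, answer both questions when the experimenter's payoff $G$ is an $S$-shaped function of the posterior mean. They reduce the designer's problem to a choice among \emph{maximal incentive-compatible} (MIC) experiments. Their Theorem~1 identifies these as double censorship experiments, and their Theorem~2 shows that full delegation is suboptimal. Since $G$ is the distribution of the decision maker's outside option, $S$-shapedness requires a unimodal audience. It fails, for instance, for a platform that serves two well-separated groups of consumers. For general $G$, BCP give a necessary condition for MIC and a sufficient condition for a profitable restriction. We give conditions that are both necessary and sufficient.

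Our first main result characterizes MIC experiments for any finite number of modes and any prior, including priors with atoms or gaps (Theorem~\ref{thm:mic}). The difficulty is that the incentive-compatible experiments do not form a convex set. Refining one pool may tempt the experimenter to merge it with the next, so that the next pool must be refined too, and so on. We show that such chain reactions can always be cut short. If an experiment can be improved at all, then it can be improved by an arbitrarily small move of one of three kinds. A \emph{split} or a \emph{slide} acts on one atom, and a \emph{pinch} acts on two neighboring atoms. Whether a move is available can be read from chords and tangents of $G$. It follows that if $G$ has $k$ concave stretches, then an MIC experiment pools states into at most $3k$ atoms.

Our second set of results determines when restrictions pay. There are two cases in which no designer can use one: the experimenter's payoff is convex, or the prior is dispersed enough for her to attain the concave envelope of $G$. Theorem~\ref{thm:all} shows that there are no others. For generic $G$, Theorem~\ref{thm:tri} classifies the remaining cases. If full delegation reveals some states, then every designer gains from a restriction. If it reveals none, then the designers who do not gain form a nonempty but nowhere dense set.

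Finally, we show that neither qualification can be dropped. With infinitely many modes, maximality is not determined by $G$, the experiment, and its pools. For a non-generic polynomial $G$, full delegation can be optimal although it reveals some states and pools others.

\paragraph*{Related Literature.}
The model and the notion of MIC are due to BCP. Their Theorem~3 shows that MIC experiments are extreme points of the feasible set, and hence bi-pooling in the sense of \citet{KMS} and \citet{ABSY}. Our split extends the perturbations in that proof. Slides, pinches, and the sufficiency of the three moves are, to our knowledge, new. Part~(2) of our Theorem~\ref{thm:tri} adapts the perturbation behind BCP's Theorems~2 and~5. Their Theorem~5 requires a pool that is adjacent to no other pool, together with a smooth family of supporting price functions; Remark~\ref{rem:bcp} discusses it further.

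That incentives to garble depend only on the support of an experiment goes back to \citet{LMW} and to the affine domination condition of \citet{ABS}. Related models of limited or obfuscated information are studied by \citet{Ichihashi} and \citet{MZ}. The relation ``$G$ lies below its chord'' also underlies the comparative statics of \citet{CS}, and is known in computational geometry as visibility over a terrain \citep[see][]{ES}. From the literature on persuasion \citep{KG}, we use the integrated distribution functions of \citet{GK} and the prices of \citet{DM}.

\section{Model}\label{sec:model}

\paragraph*{State and payoffs.}
The state $\omega\in[0,1]$ has prior CDF $H$ and mean $\mu$. At posterior mean $m$, the experimenter receives $G(m)$, where $G$ has a continuous derivative $g$. The designer receives
\[
u_D(m)=\alpha\gamma(m)+(1-\alpha)G(m).
\]
Here $\alpha\in(0,1]$ is fixed, and $\gamma$ belongs to the set $\Gamma$ of continuously differentiable, strictly convex functions, which we give the $C^1$ norm. We do not require $G$ to be a CDF. Adding an affine function and rescaling turns it into one with a positive density, without changing the experimenter's preferences.

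\paragraph*{Information.}
For a distribution $F$ on $[0,1]$, let $I_F(m)=\int(m-\omega)^+\de F(\omega)$ for $m\in\mathbb R$. This function is convex, and $\supp F$ is the set of points at which it is not locally affine. We write $F\in\MPC(F')$, and call $F'$ a \emph{spread} of $F$, if the two have the same mean and $I_F\le I_{F'}$. An \emph{experiment} is an element of $\MPC(H)$. Any convex function between $I_F$ and $I_H$ equals $I_{F'}$ for an experiment $F'$.

\paragraph*{Restrictions and optimality.}
The designer chooses an experiment $\bar F$ as a restriction. The experimenter responds with an element of $\BR(\bar F)$, the set of maximizers of $\int G\de F$ over $\MPC(\bar F)$. The experiments that can be induced are those with $F\in\BR(F)$, which are called \emph{incentive compatible} (IC). An IC experiment is \emph{maximal} (MIC) if it has no IC spread in $\MPC(H)$ other than itself. \emph{Full delegation is optimal} if some element of $\BR(H)$ maximizes $U_D(F)=\int u_D\de F$ among IC experiments. Let $\Gamma^*$ be the set of $\gamma\in\Gamma$ for which this is so.

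\paragraph*{Pools.}
Let $\Delta_F=I_H-I_F\ge0$. A \emph{pool} of $F$ is a connected component $(a,b)$ of $\{\Delta_F>0\}$. A \emph{node} is a point of $\supp F$ that lies in a pool. Every pool contains a node, since otherwise $\Delta_F$ would be convex on it. A nondegenerate subinterval of $[0,1]$ on which $\Delta_F=0$ is \emph{revealed}.

The \emph{reach} of a node is its pool, together with each endpoint at which the derivative of $\Delta_F$ from inside the pool is nonzero. It consists of the points to which the node can send a little mass without violating feasibility.

Suppose $H$ is atomless. At any zero $t$ of $\Delta_F$, the convex function $I_F$ touches the differentiable function $I_H$ from below, so $F(t-)=F(t)=H(t)$. In this case the reach is simply the pool. Moreover, $F$ and $H$ give the same mass to the open interval between any two zeros, and conditional on that interval, $H$ is a spread of $F$.

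\section{Benchmark: Full Delegation}\label{sec:bench}

We impose the following assumption in this section and in Section~\ref{sec:opt}, but not in Section~\ref{sec:mic}. We call $g$ \emph{piecewise (strictly) monotone} if $[0,1]$ is a finite union of closed intervals on each of which $g$ is (strictly) monotone.

\begin{assumption}\label{ass}
The prior has a continuous, strictly positive density $h$. The function $g$ is continuously differentiable and piecewise strictly monotone.
\end{assumption}

The smoothness requirements are those of BCP. In their baseline model, $g$ has one increasing piece followed by one decreasing piece.

\begin{proposition}[{\citealp[Theorem~1 and Corollary~1]{DM}}]\label{prop:dm}
There is a continuous convex function $p\ge G$ on $[0,1]$ such that an experiment $F$ belongs to $\BR(H)$ if and only if $\supp F\subseteq C:=\{p=G\}$ and $\int p\de F=\int p\de H$.
\end{proposition}

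We call such a $p$ a \emph{price}. A \emph{facet} is a maximal nondegenerate interval on which $p$ is affine. Integration by parts gives
\begin{equation}\label{eq:parts}
\int p\de H-\int p\de F=\int_{(0,1)}\Delta_F\de p' .
\end{equation}
Hence every pool of a best reply $F\in\BR(H)$ lies in a facet, and $\Delta_F$ vanishes at the ends of every facet.

\begin{lemma}\label{lem:facet}
The interior of each facet meets $C$ in a nonempty finite set.
\end{lemma}

\begin{proof}
A best reply gives the interior of a facet its prior mass, so the intersection is nonempty. Near a point of the intersection, $G$ lies below its tangent, so by Assumption~\ref{ass} it is strictly concave there. The convex function $p$ touches $G$ at most once on each of the finitely many maximal intervals of strict concavity.
\end{proof}

\section{Maximal Incentive-Compatible Experiments}\label{sec:mic}

In this section $H$ is arbitrary and $G$ is continuously differentiable.

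\subsection{Incentive Compatibility as Visibility}

Let $\tau_y(m)=G(y)+g(y)(m-y)$ be the tangent at $y$. Let $\sigma(x,y)=\frac{G(y)-G(x)}{y-x}$, with $\sigma(x,x)=g(x)$, so that $\sigma$ is continuous. For $x\le y$, we write $x\preceq y$ and say that the two points \emph{see} each other if $G$ lies weakly below its chord on $[x,y]$. We write $x\prec y$ if in addition $x<y$. Note that
\begin{equation}\label{eq:slopes}
x\preceq y\quad\Longrightarrow\quad g(x)\le\sigma(x,y)\le g(y).
\end{equation}
Equivalently, each of the two points lies weakly above the tangent at the other. A \emph{chain} is a set in which any two points see each other.

\begin{lemma}\label{lem:chain}
The relation $\preceq$ is closed and transitive. An experiment is IC if and only if its support is a chain.
\end{lemma}

\begin{proof}
Closedness follows from continuity. If $x\prec y\prec z$, then $\sigma(x,y)\le g(y)\le\sigma(y,z)$ by \eqref{eq:slopes}. Both short chords therefore lie below the long one, and $x\prec z$.

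By Lemma~2 of BCP, which does not involve the prior, $F$ is IC if and only if some convex function on the convex hull of $\supp F$ lies above $G$ and equals $G$ on $\supp F$. Given such a function, the support is a chain. Given a chain, the linear interpolation of $G$ from $\supp F$ is such a function.
\end{proof}

\subsection{Splits, Slides, and Pinches}

Fix an IC experiment $F$. Two points of $\supp F$ are \emph{neighbors} if no support point lies between them. An interval $(x,y)$ is \emph{clear} if $G$ lies strictly below its chord on $(x,y)$.

\begin{definition}
An \emph{anchor} of a node $y$ is a point $w\ne y$ in the reach of $y$ such that $\supp F\cup\{w\}$ is a chain. It is a \emph{left} anchor if $w<y$ and a \emph{right} anchor if $w>y$. It is \emph{strict} if $G(w)>\tau_y(w)$.
\end{definition}

An anchor may itself belong to $\supp F$. By transitivity, a point of the reach outside $\supp F$ is an anchor as soon as it sees the nearest support point on each side.

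\begin{definition}\label{def:moves}
The experiment $F$ admits
\begin{enumerate}
\item a \emph{split} if some node has both a left and a right anchor;
\item a \emph{slide} if some node $y$ has a strict left anchor, and either $y=\max\supp F$ or $y$ has a right neighbor $z$ such that $(y,z)$ is clear and $\sigma(y,z)\ne g(z)$; or if the mirror image of this condition holds;
\item a \emph{pinch} if there are neighboring nodes $y<z$ such that $(y,z)$ is clear, $y$ has a strict left anchor, and $z$ has a strict right anchor.
\end{enumerate}
\end{definition}

In a split, a node stays in place and sends a little mass to both anchors. In a slide, it sends mass to one anchor and moves in the opposite direction. In a pinch, two nodes move toward each other at the same time.

\subsection{Characterization}

An \emph{infinite run} is an infinite monotone sequence of nodes in which successive terms are neighbors.

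\begin{theorem}\label{thm:mic}
Let $H$ be any prior and let $g$ be piecewise monotone. An experiment is MIC if and only if its support is a chain and it admits no split, slide, or pinch.

For arbitrary continuous $g$, these conditions remain necessary, and they are sufficient for every experiment that has no infinite run.
\end{theorem}

The proof also shows that local maximality implies global maximality. If $g$ is piecewise monotone and an IC experiment is not maximal, then it has IC spreads that are distinct from it, arbitrarily close to it, and alter at most two neighboring pools.

\begin{corollary}\label{cor:count}
Let $g$ be piecewise strictly monotone, with $k$ maximal intervals of decrease. An MIC experiment has at most two nodes in each pool and at most $3k$ nodes in total. For every $k$, the bound $3k$ is attained in some instance.
\end{corollary}

\paragraph*{Double censorship.}
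To see how BCP's characterization arises, adopt their assumptions: $H$ has a positive density, $G$ is strictly convex on $[0,r_0]$ and strictly concave on $[r_0,1]$, and $g(\mu)\mu>G(\mu)$. The last condition means that the uninformative experiment admits a slide. Let $F$ be MIC. Its highest support point $y$ is a node in a pool $(t,1)$, and $y>r_0$ since otherwise $y$ slides. The points below $y$ that see $y$ form an interval $[0,x]$ with $G(x)=\tau_y(x)$, and each of them can be added to the support. Absence of a slide forces $x\le t$. Absence of a split rules out nodes below $x$. Thus, for some $s\le t$, the experiment reveals the states below $s$, pools $[s,t]$ into $x$, and pools $[t,1]$ into $y$. Conversely, in such an experiment $y$ has no anchor, $x$ has no right anchor, and $\sigma(x,y)=g(y)$, so no move is available.

\paragraph*{Why pinches are needed.}
Let $H$ be uniform and
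\[
G(m)=(m-\tfrac18)(m-\tfrac14)^2(m-\tfrac34)^2(m-\tfrac78).
\]
Let $F$ pool each half of $[0,1]$. The nodes $\frac14$ and $\frac34$ share the tangent $0$, and no point between them sees either one. Hence there is no split or slide, and neither pool can be refined alone. But the points of $(0,\frac18)$ and $(\frac78,1)$ are strict anchors. So $F$ admits a pinch and is not maximal.

\subsection{Sketch of the Proof}

For necessity, we carry out each move by raising $I_F$ toward a chord.

For sufficiency, suppose $F$ has an IC spread $F'\ne F$. If the union of the two supports is a chain, then $F$ admits a split. Otherwise, there is a block of neighboring nodes that are incompatible with $F'$. Each is straddled by two points that see each other, so $G$ rises above the node's tangent on at least one side. The node's horizon on that side, meaning the point with the highest line of sight, is a candidate for a strict anchor. It fails to be one only if the neighboring node cannot see it.

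The main geometric fact is that two such candidates in the same gap cannot both fail (Lemma~\ref{lem:horizon}). Nor can an outward candidate at either end of the block. Hence some node in the block has a strict anchor, say a left one. If that node can make no move, then the obstacle that stops it serves as a new left end of the block. Repeating the argument on shorter blocks leads to a contradiction.

\section{Optimal Delegation}\label{sec:opt}

We now restore Assumption~\ref{ass} and ask which designers gain from a restriction.

\subsection{When no designer gains}

Let $\cav G$ be the concave envelope of $G$ on $[0,1]$. The experimenter \emph{attains the envelope} if her payoff under full delegation is $\cav G(\mu)$. She then does as well as she could under any prior with mean $\mu$.

\begin{theorem}\label{thm:all}
Under Assumption~\ref{ass}, full delegation is optimal for every $\gamma\in\Gamma$ if and only if $G$ is convex or the experimenter attains the envelope.
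\end{theorem}

Outside these two cases, some facet has an endpoint $a\in(0,1)$. The proof shows that for every $r$ near $a$, some IC experiment discloses whether $\omega>r$. No best reply to $H$ does so when $r$ lies just inside the facet. A designer who cares mostly about that comparison therefore imposes a restriction.

\subsection{When every designer gains}

To describe $\Gamma^*$ in the remaining cases, we need a strict complementarity condition.

\begin{definition}
An instance $(G,H)$ satisfying Assumption~\ref{ass} is \emph{regular} if there are a price $p$ and an experiment $F^*\in\BR(H)$ with finitely many pools, each containing at most two nodes, such that
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item $C=\supp F^*$;
\item $p$ has a kink at every endpoint of a pool that lies in $(0,1)$.
\end{enumerate}
\end{definition}

BCP's baseline instances are regular. There, $F^*$ is upper censorship \citep{KMZ}, and the tangent at its atom crosses $G$ transversally at the threshold.

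\begin{proposition}\label{prop:generic}
In a regular instance, $\BR(H)=\{F^*\}$. For each prior with a continuous, strictly positive density, the set of $G\in C^3[0,1]$ for which $(G,H)$ is not regular is meager.
\end{proposition}

\begin{theorem}\label{thm:tri}
In a regular instance, exactly one of the following holds.
\begin{enumerate}
\item $F^*$ has no pool, or its only pool is $(0,1)$. Then $\Gamma^*=\Gamma$.
\item $F^*$ has both a pool and a revealed interval. Then $\Gamma^*=\emptyset$.
\item $F^*$ has at least two pools and no revealed interval. Then $\Gamma^*$ is nonempty, closed, and nowhere dense in $\Gamma$.
\end{enumerate}
\end{theorem}

BCP's Theorem~2 is an instance of case~(2). In case~(3), the designer can move the boundary between two pools in either direction without provoking garbling. Full delegation is then optimal only if the experimenter's boundaries happen to satisfy the designer's first-order conditions. In particular, in a regular instance, if full delegation is optimal for a nonempty open set of designers, then it is optimal for all of them.

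\section{Beyond Finitely Many Modes and Regular Instances}\label{sec:limits}

\paragraph*{Infinitely many modes.}
For atomless priors, the test in Theorem~\ref{thm:mic} depends on $H$ only through the location of the pools. No test with this property works for all smooth $G$, however many moves it allows.

\begin{proposition}\label{prop:infinite}
There are $G\in C^2[0,1]$, two priors with densities that are bounded and bounded away from zero, and a distribution $F$ such that $F$ is an IC experiment with the same pools under both priors, but is MIC under only one.
\end{proposition}

\paragraph*{An irregular instance.}
Case~(2) of Theorem~\ref{thm:tri} can fail without~(R2).

\begin{proposition}\label{prop:irregular}
Let $H$ be uniform and $G(m)=(\frac12-m)^3(m-\frac34)^2$. The unique best reply to $H$ reveals $[0,\frac12]$ and pools $[\frac12,1]$. Nevertheless, $\Gamma^*\ne\emptyset$.
\end{proposition}

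Here, raising the top atom by $\eps$ requires a new pool whose width is of order at least $\eps^{1/3}$. The resulting loss is of first order in $\eps$, and it can outweigh the gain.

\begin{remark}\label{rem:bcp}
With $\alpha=1$, this instance satisfies the hypotheses of Theorem~5 in BCP's online appendix as they are stated.\footnote{Incomplete full revelation holds in their case (2b). The function $G$ is convex, concave, convex, and concave on four successive intervals, which gives their condition (I). A tuple $(x_1,y_1,y_2,x_2)$ as in their condition (II) must have $y_1=y_2$ inside the first concave interval, with $x_1$ and $x_2$ in the adjacent convex intervals, where $\tau_{y_1}$ crosses $G$ transversally. As $y_1$ moves slightly to the right, it still sees $x_2$, and the left crossing moves smoothly to the left. This is the required path of tuples.} The cases of that theorem in which the pool extends to $0$ or $1$ therefore need an additional transversality condition such as~(R2). Their results for $S$-shaped payoffs are unaffected.
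\end{remark}

\section{Conclusion}

Double censorship is the unimodal case of a general rule: an incentive-compatible experiment is maximal exactly when no atom, alone or together with a neighbor, can be spread a little. The gain from restricting the experimenter is also general. In a regular instance, a generic designer gains unless the experimenter's payoff is convex or she attains its concave envelope. Our arguments rely on the transitivity of visibility, which fails at concave kinks. We leave open the corresponding questions for nondifferentiable payoffs and multidimensional states.

\appendix
\section{Proofs}

Subtracting an affine function from $G$ affects neither visibility nor any ranking of experiments. We do so freely, and say that we \emph{normalize} a line to zero. Each statement below has a mirror image under $m\mapsto1-m$, which we also use.

\subsection{Preliminaries}

\begin{lemma}\label{lem:geom}
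Let $x<y$.
\begin{enumerate}[label=(\alph*)]
\item If $(x,y)$ is clear, there are $x'\prec y'$ in $(x,y)$ arbitrarily close to $x$ and $y$, respectively. If also $\sigma(x,y)<g(y)$, there are $x'>x$ arbitrarily close to $x$ with $x'\prec y$.
\item If a continuous convex function $p\ge G$ equals $G$ at $x$ and $y$ and is not affine on $[x,y]$, then $x'\prec y'$ for all $x'$ near $x$ and $y'$ near $y$.
\item Let an affine function $\lambda$ satisfy $\lambda\ge G$ on an interval $J$, with equality at an interior point $c$. If $x,y\in J$, $x\le c\le y$, and $x\prec y$, then $\lambda=G$ at $x$ and at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize the chord to zero. For small $\eps>0$, let $(x',y')$ be the component of $\{G<-\eps\}$ that contains the midpoint of $(x,y)$. Then $x'\prec y'$, and these points tend to $x$ and $y$ as $\eps\to0$. For the second claim, $\sigma(\cdot,y)$ vanishes at $x$ and is positive on $(x,y]$. Let $x'$ be the largest $m\in[x,y]$ with $\sigma(m,y)\le\eps$. Then $x'$ minimizes $\sigma(\cdot,y)$ on $[x',y]$, which means that $x'\preceq y$. Also $x'>x$, and $x'\to x$ as $\eps\to0$.

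(b) The function $p$, and hence $G$, lies strictly below the chord on $(x,y)$, and
\[
g(x)\le p'(x+)<\sigma(x,y)<p'(y-)\le g(y).
\]
On fixed small neighborhoods of $x$ and $y$, the strict slope inequalities keep $G$ below the chord from $x'$ to $y'$. On the remaining compact interval, continuity does.

(c) Normalize $\lambda$ to zero, so that $g(c)=0$. If $x<c<y$, the chord is nonpositive at its ends and nonnegative at $c$, so it vanishes. If $x=c$, then \eqref{eq:slopes} gives $G(y)\ge0$. The case $y=c$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:horizon}
Let $y\prec z$ and $y<u\le z$. Suppose that $G>\tau_y$ somewhere in $(y,u]$.
\begin{enumerate}[label=(\alph*)]
\item If $u\preceq z$, there is $w\in(y,u]$ with $y\prec w\preceq z$ and $G(w)>\tau_y(w)$.
\item If $u\preceq v<z$ and $G>\tau_z$ somewhere in $[v,z)$, then either the conclusion of (a) holds, or there is $w\in[v,z)$ with $y\prec w\prec z$ and $G(w)>\tau_z(w)$.
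\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the chord from $y$ to $z$ to zero. Let $\hat y$ maximize $\sigma(y,\cdot)$ on $[y,u]$. Then $y\prec\hat y$ and $g(y)<\sigma(y,\hat y)\le0$. In particular $G(\hat y)>\tau_y(\hat y)$, and
\[
G(m)\le\sigma(y,\hat y)(m-y)\le G(\hat y)\qquad\text{for }m\in[\hat y,u].
\]
We use the following observation: if $\hat y\le x\preceq z$ and $G\le G(\hat y)$ on $[\hat y,x]$, then $\hat y\preceq z$. Indeed, the chord from $\hat y$ to $z$ is nondecreasing, so it lies above $G$ on $[\hat y,x]$. It therefore also lies above the chord from $x$ to $z$, which lies above $G$ on $[x,z]$. Taking $x=u$ proves (a).

For (b), let $\hat z$ minimize $\sigma(\cdot,z)$ on $[v,z]$. Symmetrically, $\hat z\prec z$, $G(\hat z)>\tau_z(\hat z)$, and $G\le G(\hat z)$ on $[v,\hat z]$. Since $u\preceq v$, it follows that $G\le\max\{G(\hat y),G(\hat z)\}$ on all of $[\hat y,\hat z]$. If $G(\hat y)\ge G(\hat z)$, the observation with $x=\hat z$ gives $\hat y\preceq z$. Otherwise its mirror image gives $y\preceq\hat z$.
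\end{proof}

\begin{lemma}\label{lem:spread}
Let the experiment $F'$ be a spread of $F$, and let $E=I_{F'}-I_F$.
\begin{enumerate}[label=(\alph*)]
\item If $y\in\supp F\setminus\supp F'$, then $E(y)>0$.
\item If $F'\ne F$, then $E(y)>0$ for some $y\in\supp F$.
\item If $y\in\supp F$ and $E(y)>0$, then $y$ is a node of $F$, and its reach contains points of $\supp F'$ on both sides of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le E\le\Delta_F$.

(a) Near $y$, the function $E$ is concave and not affine. Being nonnegative, it cannot vanish at $y$.

(b) The function $E$ is not convex near its smallest maximizer, so that point lies in $\supp F$.

(c) Since $\Delta_F(y)>0$, the point $y$ lies in a pool $(a,b)$. Suppose that $\supp F'$ misses $(y,b)$. Then $E$ is concave on $[y,b]$ with $E(y)>0=E(b)$. So $\Delta_F(m)\ge E(m)\ge c(b-m)$ on $[y,b]$ for some $c>0$. Hence $b$ is in the reach. Since $E\ge0$ to the right of $b$, it has a convex kink at $b$, so $b\in\supp F'$. The left side is symmetric.
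\end{proof}

We also record two facts about feasibility.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em,itemsep=1ex]
\item If $F$ and $F'$ have the same mean $e$, $F$ is supported in $[u,v]$, and $F'$ has no mass in $(u,v)$, then $F\in\MPC(F')$. Indeed, $I_F(m)=(m-e)^+\le I_{F'}(m)$ outside $(u,v)$, while on $[u,v]$ the function $I_F$ is convex and $I_{F'}$ is affine.
\item Under Assumption~\ref{ass}, let $H_J$ be the prior conditional on an interval $J$, and let $e$ be its mean. For $u<e<v$, let $B_{u,v}$ be the distribution on $\{u,v\}$ with mean $e$. Call the pair $(u,v)$ \emph{slack} for $J$ if $I_{B_{u,v}}<I_{H_J}$ on $[u,v]$. Slackness implies $B_{u,v}\in\MPC(H_J)$, and by continuity it survives small changes in the endpoints of $J$. If $B_{u,v}\in\MPC(H_J)$ and $u<u'<e<v'<v$, then $(u',v')$ is slack, because $I_{B_{u',v'}}<I_{B_{u,v}}$ on $[u',v']$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:mic}}

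By Lemma~\ref{lem:chain}, we may assume that $\supp F$ is a chain. If a pool contains three nodes, the outer two are anchors of the middle one. So if $F$ admits no split, then each pool contains at most two nodes, and every node is isolated in $\supp F$.

\paragraph*{Necessity.}
If $w$ is in the reach of $y$, there is $c>0$ such that
\begin{equation}\label{eq:room}
\Delta_F(m)\ge c\,|m-w|\qquad\text{for all $m$ between $w$ and $y$.}
\end{equation}
For $u<v$, let $I^{u,v}$ be the convex function obtained by replacing $I_F$ on $[u,v]$ with its chord.

\emph{Split.} Let $w<y<w'$ be anchors of $y$. Then $\supp F\cup\{w,w'\}$ is a chain by transitivity. The function $I^{w,w'}-I_F$ is Lipschitz, vanishes outside $(w,w')$, and is positive at $y$. By \eqref{eq:room}, $(1-\eps)I_F+\eps I^{w,w'}\le I_H$ for small $\eps>0$. This defines a proper spread of $F$ that is supported in a chain, so $F$ is not MIC.

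For the other two moves, we may thus assume that $F$ admits no split. Let $w$ be a strict left anchor of $y$. No support point lies in $(w,y)$, since it would have anchors $w$ and $y$. For all $y'>y$ close to $y$, we claim that
\begin{equation}\label{eq:move}
w\prec y'\qquad\text{and}\qquad I^{w,y'}\le I_H .
\end{equation}
First, $\sigma(w,\cdot)\le\sigma(w,y)$ on $[w,y]$, and $\sigma(w,\cdot)$ is increasing near $y$ because $g(y)>\sigma(w,y)$. So $w\prec y'$. Second, $I^{w,y'}-I_F$ is a tent function on $[w,y']$ with peak at $y$ and height at most $y'-y$. It lies below $\Delta_F$ on $[w,y]$ by \eqref{eq:room}, and on $[y,y']$ because $\Delta_F(y)>0$. This proves \eqref{eq:move}. The resulting proper spread is supported in $(\supp F\setminus\{y\})\cup\{w,y'\}$.

\emph{Slide.} If $y=\max\supp F$, this set is a chain. Otherwise $\sigma(y,z)<g(z)$ by \eqref{eq:slopes}, and Lemma~\ref{lem:geom}(a) lets us choose $y'\prec z$. Again the set is a chain.

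\emph{Pinch.} Let $w'$ be a strict right anchor of $z$. Choose $y'\prec z'$ in $(y,z)$ close to $y$ and $z$, using Lemma~\ref{lem:geom}(a). Apply \eqref{eq:move} on $[w,y']$ and its mirror image on the disjoint interval $[z',w']$. The new support is a chain because $w\prec y'\prec z'\prec w'$.

\paragraph*{Sufficiency.}
Suppose that $F$ admits no split, slide, or pinch and has no infinite run. Towards a contradiction, let the experiment $F'\ne F$ be an IC spread of $F$. Choose a chain $S$ that is maximal under inclusion subject to
\[
\supp F'\subseteq S\subseteq\supp F'\cup\supp F .
\]
It is closed, because the closure of a chain is a chain. If $S\supseteq\supp F$, then Lemma~\ref{lem:spread}(b) and (c) yield a split. So $\supp F\setminus S$ is nonempty, and by Lemma~\ref{lem:spread}(a) and (c) it consists of nodes.

Start from one of these nodes and pass to neighbors for as long as they lie outside $S$. Since there is no infinite run, we obtain successive neighbors $y_1<\dots<y_n$ outside $S$ such that $y_n$ either equals $\max\supp F$ or has its right neighbor in $S$, and symmetrically for $y_1$. Let $\ell_i<y_i<r_i$ be the points of $S$ nearest to $y_i$ on either side. By Lemma~\ref{lem:spread}(c), they exist and $[\ell_i,r_i]$ lies in the reach of $y_i$.

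Call $y_i$ \emph{left-high} if $G>\tau_{y_i}$ somewhere in $[\ell_i,y_i)$, and \emph{right-high} if $G>\tau_{y_i}$ somewhere in $(y_i,r_i]$. Define four properties of an index $i$:
\begin{align*}
\mathsf L(i)&:\ y_i\text{ has a strict left anchor}, & \mathsf A(i)&:\ \mathsf L(i),\text{ or $y_i$ is not left-high},\\
\mathsf R(i)&:\ y_i\text{ has a strict right anchor}, & \mathsf B(i)&:\ \mathsf R(i),\text{ or $y_i$ is not right-high}.
\end{align*}

\emph{Step 1: every $y_i$ is left-high or right-high.}
Otherwise $G\le\tau_{y_i}$ on $[\ell_i,r_i]$. Since $\ell_i\prec r_i$, Lemma~\ref{lem:geom}(c) gives equality at both ends, so $\ell_i\prec y_i\prec r_i$. Then $S\cup\{y_i\}$ is a chain, contrary to the choice of $S$.

\medskip
\emph{Step 2: $\mathsf A(1)$ and $\mathsf B(n)$ hold.}
Suppose $y_n$ is right-high. If $y_n=\max\supp F$, any maximizer of $\sigma(y_n,\cdot)$ on $[y_n,r_n]$ is a strict right anchor. Otherwise its right neighbor $z$ lies in $S$, so $r_n\preceq z$, and Lemma~\ref{lem:horizon}(a) provides a strict right anchor. The argument for $y_1$ is symmetric.

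\medskip
\emph{Step 3: if $i\le k$ and $\mathsf A(i)$ and $\mathsf B(k)$ hold, then some $j\in\{i,\dots,k\}$ satisfies $\mathsf L(j)$ or $\mathsf R(j)$.}
Suppose not. Then $y_i$ is not left-high and $y_k$ is not right-high. By Step~1, $y_k$ is left-high. So there is $j$ with $i\le j<k$ such that $y_j$ is not left-high and $y_{j+1}$ is left-high. By Step~1, $y_j$ is right-high.

If $S$ meets $(y_j,y_{j+1})$, then $y_j<r_j\preceq\ell_{j+1}<y_{j+1}$. Lemma~\ref{lem:horizon}(b) gives $\mathsf R(j)$ or $\mathsf L(j+1)$, a contradiction.

Otherwise $\ell_j=\ell_{j+1}$ and $r_j=r_{j+1}$, so the two nodes are anchors of each other. Neither anchor is strict. By \eqref{eq:slopes}, both tangents then coincide with the line through the two nodes. The function $G$ lies below this line on $[y_j,y_{j+1}]$, and also on $[\ell_j,y_j]$ because $y_j$ is not left-high. So $y_{j+1}$ is not left-high, again a contradiction.

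\medskip
\emph{Step 4: if $\mathsf L(j)$ holds, then $j<n$, $\mathsf A(j+1)$ holds, and $\mathsf R(j+1)$ fails.}
Since there is no slide, $y_j$ has a right neighbor $z$. Normalize the chord from $y_j$ to $z$ to zero. Any zero of $G$ in $[y_j,z]$ sees both ends, and so forms a chain with $\supp F$. Since there is no split, $y_j$ has no right anchor. Hence $r_j<z$ and $G<0$ on $(y_j,r_j]$. Put $v=z$ if $j=n$, and $v=\ell_{j+1}$ if $j<n$. In both cases $r_j\preceq v\le z$. As $G(r_j)<0$ and $G(v)\le0$, we obtain
\[
G<0\quad\text{on }(y_j,v).
\]
If $j=n$, then $(y_j,z)$ is clear and $g(z)\ge\sigma(r_j,z)>0$, which is a slide. So $j<n$ and $z=y_{j+1}$. Recall that $g(z)\ge0$. If $g(z)=0$, then $\tau_z=0$ and $z$ is not left-high.

Suppose that $(y_j,z)$ is clear. Absence of a slide gives $g(z)=0$, and hence $\mathsf A(j+1)$. Absence of a pinch shows that $\mathsf R(j+1)$ fails.

Suppose that $(y_j,z)$ is not clear. Then $G$ has a zero $w\in[\ell_{j+1},z)$, which is a left anchor of $z$. Absence of a split shows that $\mathsf R(j+1)$ fails. If $g(z)>0$, then $w$ is strict. So $\mathsf A(j+1)$ holds whether or not $g(z)=0$.

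\medskip
\emph{Step 5: conclusion.}
By Steps~2 and~3, some index satisfies $\mathsf L$ or $\mathsf R$. By symmetry, suppose it is $\mathsf L$, and let $j$ be the largest such index. By Step~4, $j<n$ and $\mathsf A(j+1)$ holds. By Steps~2 and~3, some index above $j$ satisfies $\mathsf R$. Let $k$ be the smallest. Step~4 gives $k\ge j+2$, and its mirror image gives $\mathsf B(k-1)$. Step~3 now yields an index in $\{j+1,\dots,k-1\}$ that satisfies $\mathsf L$ or $\mathsf R$. This contradicts the choice of $j$ and $k$.

\paragraph*{Piecewise monotone $g$.}
Let $g$ be monotone on an interval that contains nodes $x<y<z$. Then $G$ is convex on $[x,z]$, because if it is concave there, $x\prec z$ makes it affine. So $\supp F\cup[x,z]$ is a chain, and $y$ has anchors on both sides. An IC experiment without a split thus has at most two nodes on each monotone piece. In particular, it has no infinite run. \qed

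\subsection{Proof of Corollary~\ref{cor:count}}

We have seen that a pool contains at most two nodes. A maximal interval on which $g$ decreases contains at most one point of a chain. A maximal interval on which $g$ increases contains at most two nodes. If it contains $0$, it has at most one: given nodes $y<z$ in it, $\supp F\cup[0,z]$ is a chain and there is a split at $y$. The same holds if it contains $1$. For $k\ge1$, the total is at most $k+2(k-1)+2=3k$. For $k=0$, there would be a split at any node.

For attainment, let $H$ be uniform. Choose $d>0$ and $k$ points $y$ such that the intervals $[y-2d,y+2d]$ are disjoint and lie in $(0,1)$. On each $[y-d,y+d]$, let $G$ be the chord of $m^2$ plus $(m-y)^2((m-y)^2-d^2)/d^2$. Elsewhere, let $G(m)=m^2$. Then $g$ is continuous and has $k$ intervals of decrease. Divide each $[y-\frac32d,y+\frac32d]$ into three pools of equal length, with nodes $y-d$, $y$, and $y+d$, and reveal all other states. The support is a chain. The node $y$ has no anchor, the nodes $y\pm d$ have none on the side facing $y$, and their chords to $y$ are tangent at $y$. By Theorem~\ref{thm:mic}, this experiment is MIC. \qed

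\subsection{Proof of Theorem~\ref{thm:all}}

If an element of $\BR(H)$ is a spread of $F$, then every designer weakly prefers it to $F$. For sufficiency, it is therefore enough to show that each IC experiment $F$ has a spread in $\BR(H)$. If $G$ is convex, $H$ is such a spread.

Suppose the experimenter attains the envelope. Let $\lambda$ be a supporting line of $\cav G$ at $\mu$, and let $Z=\{G=\lambda\}$. Then $\BR(H)$ consists of the experiments supported in $Z$. If $\supp F\subseteq Z$, we are done. Otherwise pick $x\in\supp F\setminus Z$. By Lemma~\ref{lem:geom}(c), $\supp F$ lies in the component of $[0,1]\setminus(Z\cap(0,1))$ that contains $x$. A best reply has no mass strictly between the endpoints of this component, so it is a spread of $F$ by (F1).

For necessity, suppose that $G$ is not convex and the envelope is not attained. Fix a price $p$ and $F^*\in\BR(H)$. There is a facet, since otherwise $F^*=H$ and $G=p$. The facet is not $[0,1]$, since otherwise the experimenter's payoff would be $p(\mu)\ge\cav G(\mu)$. By symmetry, let it be $[a,b]$ with $a>0$. Let $c$ be the smallest point of $C\cap(a,b)$, which exists by Lemma~\ref{lem:facet}. Every $F\in\BR(H)$ has $\Delta_F(a)=0$ and no mass in $[a,c)$. Thus
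\begin{equation}\label{eq:short}
I_F(r)=I_H(a)+H(a)(r-a)<I_H(r)\qquad\text{for }r\in(a,c).
\end{equation}

We construct an IC experiment $F_r$ with $I_{F_r}(r)=I_H(r)$. Consider each side $J\in\{(0,a),(a,1)\}$, and let $e$ be the mean of $H_J$.
\begin{itemize}
\item If $e\in C$, call $e$ the base point of this side.
\item If $e\notin C$, let the base points be the nearest points $u<e<v$ of $C$. Conditional on $J$, the experiment $F^*$ lies in $\MPC(H_J)$ and is concentrated on $C\cap J$. Hence $u,v\in J$, and $B_{u,v}\in\MPC(H_J)$ by (F1). The interval $(u,v)$ is clear, because $G<p$ there. By Lemma~\ref{lem:geom}(a) and (F2), there are slack pairs $u'\prec v'$ arbitrarily close to $(u,v)$.
\end{itemize}
The highest base point on the left and the lowest on the right lie in $C$, strictly on either side of $a$. The price is not affine between them, so Lemma~\ref{lem:geom}(b) applies to this pair. Fix slack pairs close enough to their base points for that lemma, and then take $r\in(a,c)$ close to $a$.

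Let $F_r$ treat $(0,r)$ and $(r,1)$ separately. It pools a side into its conditional mean in the first case above, and into $\{u',v'\}$ in the second. This is feasible by (F2). Successive support points see each other, so $F_r$ is IC. By construction $I_{F_r}(r)=I_H(r)$.

By \eqref{eq:short}, the integral of $(r-m)^+$ under $F_r$ exceeds that under every best reply by the same positive amount. A uniform positive margin remains for any $\gamma_0\in\Gamma$ that is uniformly close enough to this function. Since $G$ is bounded, $K\gamma_0\notin\Gamma^*$ for large $K$. \qed

\subsection{Proof of Proposition~\ref{prop:generic}}

\paragraph*{Uniqueness.}
By (R2), the closure of each pool of $F^*$ is a facet. By Lemma~\ref{lem:facet}, no facet is revealed, so there are no other facets. Any $F\in\BR(H)$ therefore has $\Delta_F=0$ outside the pools of $F^*$. On each such pool, $F$ has the prior's mass and mean, and by (R1) it is supported on the one or two nodes of $F^*$. Hence $F=F^*$.

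\paragraph*{Genericity.}
We use a parametric transversality argument. By Sard's theorem, the functions $G\in C^3[0,1]$ for which $g'$ and $g''$ have no common zero form an open dense set. They satisfy Assumption~\ref{ass}. Fix such a $G$ and a price $p$, and let $F^*$ have the largest variance in $\BR(H)$. An IC spread of a best reply is itself a best reply, so $F^*$ is MIC. By Corollary~\ref{cor:count}, it has finitely many pools, each with at most two nodes.

Let $\theta$ list the distinct endpoints of pools in $(0,1)$ and the nodes of the two-node pools. The node of a one-node pool is a conditional mean, and so is a $C^1$ function of $\theta$. On a pool, $p$ equals the tangent at each node. On a revealed interval, $p=G$. This gives as many \emph{basic equations} as $\theta$ has coordinates:
\begin{itemize}
\item For each two-node pool, the two tangents coincide (two equations).
\item At each endpoint in $(0,1)$, the tangents at the first nodes of the two adjacent pools meet. If one side is revealed, the tangent from the other side meets $G$ instead (one equation).
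\end{itemize}
If the instance is not regular, one of the following holds as well:
\begin{enumerate}[label=(\roman*)]
\item At some point $w$ of a pool that is not a node, $G$ and $g$ agree with the value and slope of the pool's tangent. We append $w$ to $\theta$.
\item At an endpoint of a pool that borders no revealed interval, $G$ equals the pool's tangent.
\item At an endpoint $t\in(0,1)$, the slopes from the two sides agree. On a revealed side, the slope is $g(t)$.
\end{enumerate}
In each case we obtain a system $\Psi(\theta,G)=0$ of $d+1$ equations, where $\theta\in\mathbb R^d$. Call the endpoints of pools, the nodes, and $w$ the \emph{marked points}. There are countably many combinatorial types of system. For each type, $\theta$ ranges over the open set $\Theta$ on which the marked points are distinct and in the prescribed order. The map $\Psi$ is $C^1$ in $\theta$ and linear in the values of $G$ and $g$ at the marked points.

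For every $\theta\in\Theta$, these $d+1$ linear forms are independent. To see this, take as coordinates the values of each pool's first tangent at the two ends of the pool, the two coefficients of the difference of tangents in each two-node pool, and the values of $G$ and $g$ at the marked points that are not nodes. Each basic equation sets one coordinate to zero or equates two coordinates, and no coordinate occurs twice. Each additional equation involves a coordinate of its own, except in (iii) when $t$ separates two pools. In that case, raising the common value of the two tangents at $t$ preserves the basic equations and changes the difference of slopes.

Let $\mathcal P$ be the space of polynomials whose degree is less than twice the number of marked points. By Hermite interpolation, $\Psi(\theta,\cdot)$ maps $\mathcal P$ onto $\mathbb R^{d+1}$. For any $G\in C^3[0,1]$, the set
\[
\{(\theta,P)\in\Theta\times\mathcal P:\Psi(\theta,G+P)=0\}
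\]
is thus a $C^1$ manifold of dimension $\dim\mathcal P-1$, and its projection to $\mathcal P$ has measure zero. For each compact $\Theta_0\subseteq\Theta$, the set of $G$ such that $\Psi(\theta,G)=0$ for some $\theta\in\Theta_0$ is therefore closed with empty interior. A countable union over types and compact sets completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:tri}}

The three cases are exclusive, and they are exhaustive because there are finitely many pools. In case~(1), either $G=p$ is convex, or $p$ is affine and the envelope is attained. Theorem~\ref{thm:all} then applies.

For the other cases, we need to move the ends of a pool $(a,b)$ of $F^*$. For $f\in C^1$, let $q^f$ be the tangent to $f$ at the pool's node, or the line that agrees with $f$ at its two nodes. Then $q^G=p$ on $[a,b]$. To \emph{shift} the pool to a nearby interval $(a',b')$ means to pool that interval into its mean if there is one node, and into the same two nodes if there are two. The latter is feasible by (F2), since $\Delta_{F^*}>0$ on the closed interval between the nodes. The contribution of the shifted pool to the integral of $f$ is
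\begin{equation}\label{eq:shift}
\int_{a'}^{b'}q^f\de H+o(|a'-a|+|b'-b|).
\end{equation}
With two nodes there is no error term. With one node, the mean moves by $O(|a'-a|+|b'-b|)$, and $f-q^f$ vanishes to first order at the node.

\paragraph*{Case (2).}
By symmetry, let a pool $(a,b)$ have a revealed interval immediately to its left. Normalize $p$ to zero on $[a,b]$. Then $G(a)=0$, and $g(a)<0$ by (R2). Shift the pool to $(a+\eps,b)$. We will choose $x_\eps\le a$ with $a-x_\eps=O(\eps)$. Since $h$ is continuous and positive, there is $s_\eps<x_\eps$ with $a-s_\eps=O(\eps)$ such that $[s_\eps,a+\eps]$ has conditional mean $x_\eps$. Pool this interval into $x_\eps$, leave the rest of $F^*$ unchanged, and call the result $F_\eps$. For small $\eps$, both $s_\eps$ and $x_\eps$ lie in the revealed interval, and so in $\supp F^*$.

If the pool has two nodes, take $x_\eps=a$. Then $\supp F_\eps\subseteq\supp F^*$, so $F_\eps$ is IC.

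If the pool has one node $y$, that node moves to $y_\eps>y$ with $y_\eps-y=O(\eps)$. As in the proof of Lemma~\ref{lem:facet}, $G$ is strictly concave near $y$. So $\tau_{y_\eps}$ is decreasing, lies above $G$ on $[y,y_\eps]$, and satisfies $\tau_{y_\eps}\ge0\ge G$ on $[a,y]$. Since $G\in C^2$, we have $\tau_{y_\eps}=O(\eps)$ uniformly. As $g(a)<0$, there is a largest $x_\eps\le a$ at which $\tau_{y_\eps}$ meets $G$. It satisfies $a-x_\eps=O(\eps)$ and $x_\eps\prec y_\eps$.

If $b<1$, we must also check that $y_\eps$ sees the right neighbor $z\ge b$ of $y$. If $z>b$, this follows from (R2) and Lemma~\ref{lem:geom}(b). If $z=b$, then $b$ borders a revealed interval, so $g(b)>0$ by (R2), while $G<0$ on $(y,b)$ by (R1). The function $\sigma(\cdot,b)$ then vanishes at $y$ and is positive on $(y,b]$. It is increasing just to the right of $y$, where $G$ is decreasing. For small $\eps$, the point $y_\eps$ therefore minimizes it on $[y_\eps,b]$, so $y_\eps\prec b$. Thus $F_\eps$ is IC.

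Pooling $[s_\eps,a+\eps]$ rather than revealing it changes $U_D$ by $O(\eps^2)$, because $u_D$ is Lipschitz and the interval has length and mass $O(\eps)$. By \eqref{eq:shift} and $q^G(a)=G(a)$,
\[
U_D(F_\eps)-U_D(F^*)=\eps\,h(a)\,\alpha\bigl(\gamma(a)-q^\gamma(a)\bigr)+o(\eps).
\]
Strict convexity gives $\gamma(a)>q^\gamma(a)$. Since $F^*$ is the only best reply, $\Gamma^*=\emptyset$.

\paragraph*{Case (3): $\Gamma^*$ is closed and nowhere dense.}
Closedness holds because each inequality $U_D(F)\le U_D(F^*)$ defines a closed set of $\gamma$. Let the pools be $(t_{j-1},t_j)$ for $j=1,\dots,n$, with $t_0=0$ and $t_n=1$, and let $q^f_j$ be the line associated with pool $j$. Move $t_1$ to $t_1+\eps$, with $\eps$ of either sign, and shift the first two pools accordingly. Nodes in different pools are separated by a kink of $p$. By Lemma~\ref{lem:geom}(b), the result is IC for small $|\eps|$. By \eqref{eq:shift} and the continuity of $p$, every $\gamma\in\Gamma^*$ satisfies the linear equation
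\[
q_1^\gamma(t_1)=q_2^\gamma(t_1).
\]
For $\beta(m)=((m-t_1)^+)^2$, we have $q_1^\beta(t_1)=0>q_2^\beta(t_1)$. So $\gamma+\delta\beta\in\Gamma\setminus\Gamma^*$ for all $\gamma\in\Gamma^*$ and $\delta>0$.

\paragraph*{Case (3): $\Gamma^*$ is nonempty.}
Let $c_j\le c_j'$ be the nodes of pool $j$. Define $\psi(m)=\kappa_j(m-c_j)(m-c_j')$ on $[t_{j-1},t_j]$, choosing the constants $\kappa_j>0$ successively so that $\psi$ is continuous. Then $\int\psi\de F^*=0$. By \eqref{eq:parts},
\[
\Lambda(F):=\int p\de F^*-\int p\de F=\sum_{j=1}^{n-1}\bigl(p'(t_j+)-p'(t_j-)\bigr)\Delta_F(t_j),
\]
and all the weights in this sum are positive.

\emph{Claim.} There are $\Lambda_0,K,\eta>0$ such that every IC experiment $F$ with $\Lambda(F)\le\Lambda_0$ has no support within $\eta$ of $t_1,\dots,t_{n-1}$ and satisfies $\int\psi\de F\le K\Lambda(F)$.

Let $M=\max h$. For all $t$ and $s$,
\[
I_F(t)+F(t)s\le I_F(t+s)\le I_H(t)+H(t)s+Ms^2/2 .
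\]
Optimizing over $s$ gives $(F(t)-H(t))^2\le2M\Delta_F(t)$. Also $\int_{[0,t]}m\de F=tF(t)-I_F(t)$. Hence, as $\Lambda(F)\to0$, the mean $e_j$ of $F$ conditional on $(t_{j-1},t_j]$ is within $O(\Lambda(F)^{1/2})$ of the corresponding mean $e_j^*$ of $F^*$.

Let $S_j=\supp F\cap[t_{j-1},t_j]$. By (R1) and Lemma~\ref{lem:geom}(c), $S_j$ lies in $[c_j,c_j']$, or entirely to the left of $c_j$, or entirely to the right of $c_j'$. In the first case, $\psi\le0$ on $S_j$. In the other cases, small $\Lambda(F)$ forces $c_j=c_j'=e_j^*$, since otherwise $c_j<e_j^*<c_j'$. Then $S_j$ contains a point $y$ weakly between $e_j$ and $c_j$. For $y$ this close to $c_j$, we have $\tau_y>G$ on $[t_{j-1},t_j]\setminus\{y\}$. This follows from strict concavity on a neighborhood of $c_j$, and from (R1) and compactness outside it. By \eqref{eq:slopes}, $S_j=\{y\}$, and $\psi(y)=O(\Lambda(F))$. This proves the claim.

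Choose $\delta>0$ so small that $\delta K\le1$, $\delta\max\psi\le\Lambda_0/2$, and $p+\delta\psi$ has a convex kink at each of $t_1,\dots,t_{n-1}$. Then $p+\delta\psi$ is strictly convex. Round off its kinks within distance $\eta$ to obtain $\gamma\in\Gamma$ with $|\gamma-p-\delta\psi|\le\Lambda_0/2$. For any IC experiment $F$,
\[
\int\gamma\de F-\int\gamma\de F^*\le
\begin{cases}
-\Lambda(F)+\delta K\Lambda(F)&\text{if }\Lambda(F)\le\Lambda_0,\\
-\Lambda(F)+\Lambda_0&\text{otherwise.}
\end{cases}
\]
Both bounds are nonpositive, and $F^*$ also maximizes $\int G\de F$. So $\gamma\in\Gamma^*$. \qed

\subsection{Proof of Proposition~\ref{prop:infinite}}

Let $Y=\{3\cdot2^{-i}:i\ge2\}$. The points $y\in Y$ are the midpoints of the dyadic intervals $J_y=(\frac23y,\frac43y)$. Let $F$ give each $y\in Y$ the Lebesgue measure of $J_y$. For $y>0$, let $\lambda_y$ be the line that agrees with $m^3$ at $y$ and $2y$.

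Choose a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on an interval $[1-\eta,1+\eta]$. Let its support be so small a subset of $(\frac56,\frac76)$ that, on this support, $\lambda_1$ lies below the chord of $m^3$ over $[\frac56,\frac76]$. Set $G(0)=0$, and on the closure of $J_y$ set
\[
G(m)=\bigl(1-\chi(m/y)\bigr)m^3+\chi(m/y)\bigl(\lambda_y(m)-y(m-y)^2\bigr).
\]
Then $G$ is smooth on $(0,1]$ and $G(2m)=8G(m)$, so $G\in C^2[0,1]$. The linear interpolation of $m^3$ from $Y\cup\{0,\frac32\}$ is convex, equals $G$ on $Y\cup\{0\}$, and lies strictly above $G$ elsewhere. Hence $F$ is IC. Moreover, $\tau_y=\lambda_y$ for $y\in Y$, and
\begin{equation}\label{eq:hidden}
G<\tau_y\quad\text{on }(y,2y)\cap[0,1].
\end{equation}
Under any prior with a positive density that gives each $J_y$ the same mass and mean as $F$ does, $F$ is an experiment whose pools are the intervals $J_y$.

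Under the uniform prior, pool the two halves of each $J_y$ separately. This proper spread of $F$ has atoms at the points $\frac56y$ and $\frac76y$. By the choice of $\chi$, the linear interpolation of $m^3$ from these points lies above $G$ and equals $G$ at each of them. So the spread is IC, and $F$ is not MIC.

Now take any prior of the above kind, and suppose that $F$ has an IC spread $F'\ne F$. By Lemma~\ref{lem:spread}, there are $z\in Y$ and points $w,w'\in J_z\cap\supp F'$ with $w<z<w'$. By \eqref{eq:hidden}, $G(w')<\tau_z(w')$. The chord from $w$ to $w'$ passes weakly above $(z,G(z))$, so $G(w)>\tau_z(w)$. But $G\le\tau_z$ wherever $\chi(m/z)=1$. Thus $w\in W:=[\frac23z,(1-\eta)z]$.

Let $y=z/2$. By \eqref{eq:hidden} and compactness, there is $\eta'\in(0,\frac13)$ such that $G<\tau_x$ on $W$ whenever $|x-y|\le\eta'y$. By scaling, $\eta'$ depends only on $\chi$. No such $x$ sees $w$, so $F'$ has no mass within $\eta'y$ of $y$. Conditional on $J_y$, the prior is a spread of $F'$, and so has variance at least $(\eta'y)^2$.

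Therefore $F$ is MIC whenever the prior's variance conditional on every $J_y$ is below $(\eta'y)^2$. To obtain such a prior, use rescaled copies of one bounded, symmetric density that is bounded away from zero and sufficiently concentrated. \qed

\subsection{Proof of Proposition~\ref{prop:irregular}}

The function $G$ is strictly convex and decreasing on $[0,\frac12]$. On $[\frac12,1]$ it is nonpositive and vanishes only at $\frac12$ and $\frac34$. So $p=\max\{G,0\}$ is convex. The stated experiment $F^*$ is supported in $\{p=G\}$ and satisfies $\int p\de F^*=\int p\de H$. Hence it is a best reply and $p$ is a price. By \eqref{eq:parts}, every best reply reveals $[0,\frac12]$, and it must put the remaining mass on $\frac34$.

Let $F$ be IC, and write $y=\max\supp F=\frac34+\eps$. The function $I_F-I_{F^*}$ is nonpositive on $[0,\frac12]$, at most $\eps^+$ on $[\frac34,1]$, and convex in between. So it is at most $\eps^+$ everywhere. If $\eps\le0$, then $F^*$ is a spread of $F$, and every designer weakly prefers it.

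Let $\eps>0$, and let $x<y$ be another support point. Then $G(x)\ge\tau_y(x)$. Since $G$ is strictly concave on $[\frac34,1]$, we have $x<\frac34$ and $\tau_y(\frac34)\ge0$. Also $g(y)\le-2(y-\frac12)^3\eps\le-\eps/32$. Thus $G(x)\ge\eps(\frac34-x)/32>0$, which forces $x<\frac12$ and
\[
(\tfrac12-x)^3\ge G(x)\ge\eps/128 .
\]
Let $\delta=(\eps/128)^{1/3}$. On $(\frac12-\delta,\frac12)$, the experiment $F$ has no mass, so $I_{F^*}-I_F$ is nonnegative with second derivative $1$. Its integral over this interval is at least $\delta^3/24=\eps/3072$.

Take $\gamma\in\Gamma$ with $\gamma''=1536$ on $(0,\frac12)$ and $\gamma''=1$ on $(\frac12,1)$. Then
\[
\int\gamma\de F-\int\gamma\de F^*=\int_0^1(I_F-I_{F^*})\gamma''\de m\le-\frac{1536\,\eps}{3072}+\frac\eps2=0 .
\]
Since $F^*$ also maximizes the experimenter's payoff, $\gamma\in\Gamma^*$. \qed

\end{document}
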